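\documentclass{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Arctic Circle Theorem for Groves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petersen and Speyer proved that a large random grove is frozen outside
the circle inscribed in its triangle. Their proof rests on locating the
complex zeros of the denominator of a generating function in three
variables.

Here we prove the same theorem with a geometric progression and the
inequality $1+u\le e^u$, starting from the combinatorial definition of a
grove. The argument gives an explicit bound at every position outside
the circle, and it applies equally to biased groves.
\end{abstract}

\maketitle

\section{Introduction}

Carroll and Speyer \cite{CS} introduced groves to index the terms of the
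Laurent polynomials produced by the cube recurrence. A grove of order
$n$ can be drawn as a spanning forest of a triangular grid of side $n$,
with prescribed connections between the boundary vertices. When $n$ is
large and the grove is random, the edges near each corner all run
parallel to the opposite side. Random domino tilings of an Aztec diamond
have similar frozen corners, which are bounded by the inscribed circle
\cite{JPS,CEP}. Petersen and Speyer \cite[Theorem 3]{PS} proved that
groves, too, are frozen outside the inscribed circle.

Their proof first obtains a recursion for edge probabilities from
\emph{grove shuffling}, an analogue of the domino shuffling of
\cite{EKLP,Propp}. It then differentiates the cube recurrence to find a
rational generating function in $x,y,z$. Finally it applies Cauchy's
estimate on a polydisc that reaches beyond $|x|=1$. Most of the work
lies in choosing this polydisc and showing that it misses the zeros of
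the denominator, which form a surface with a cone point at $(1,1,1)$.
Baryshnikov and Pemantle \cite{BP} later developed a general theory of
such points, which also gives the edge probabilities inside the circle,
and George \cite{G} applied their methods to periodic weights. All the
proofs we know of pass through this singular surface.

We keep the first step and replace the others. Consider the probability
that the edge expected at position $(i,j,k)$ is \emph{missing}. Fix $i$
and sum over $j$ and $k$ only, with weights $y^jz^k$ where $0\le y,z<1$.
Convergence is then automatic, and the recursion says that the sums form
a geometric progression in $i$. Bounding one term by the whole sum shows
that the probability is at most
\[
 \frac{i}{\delta^2}\,e^{-2\delta^2/3}
 \qquad\text{whenever}\qquad \delta=\sqrt i-\sqrt j-\sqrt k>0 .
\]
The circle appears because its exterior is exactly where
$\sqrt i,\sqrt j,\sqrt k$ violate the triangle inequality.

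The local move in Section \ref{sec:shuf} comes from \cite{CS}. Our
Theorems \ref{thm:shuf} and \ref{thm:rec} are versions of Theorems 1 and
2 of \cite{PS} (see also \cite{G}), and we prove them in full. Bounding
a term of a nonnegative series by its sum is the familiar device behind
Chernoff bounds; nonnegativity is also used in \cite{PS}, there to
locate zeros. What is new is the argument of Sections \ref{sec:gf} and
\ref{sec:asym}. Like the theorem of \cite{PS}, it concerns only the
outside of the circle.

\subsection{Groves on standard initial conditions}

We reverse the signs used in \cite{CS,PS} and work in $\N^3$, where
$\N=\{0,1,2,\dots\}$. Write $e_1,e_2,e_3$ for the unit vectors, $\one$
for their sum, and $|v|=v_1+v_2+v_3$ for the \emph{level} of $v$.
Throughout, $\{t,s,s'\}=\{1,2,3\}$. The \emph{rhombus} $R_t(v)$ is the
lattice square with two diagonals
\[
 \text{\emph{long}: } \{v+e_s,\ v+e_{s'}\},\qquad
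 \text{\emph{short}: } \{v,\ v+e_s+e_{s'}\}.
\]
It has \emph{type} $t$ and level $|v|$. It is a \emph{wall rhombus} if
$v_t=0$, that is, if it lies in a coordinate plane.

The short diagonals of all the wall rhombi form a graph whose components
we call \emph{strands}. The strand through $(a,0,0)$, $a\ge1$, consists
of the points $(a+h,h,0)$ and $(a+h,0,h)$ for $h\in\N$, and similarly
for the other two axes. The remaining strand consists of the points
$(h,h,0)$, $(h,0,h)$ and $(0,h,h)$.

For $n\ge1$, let $S_n$ consist of all rhombi of level $n-1$ and all wall
rhombi of level at least $n$. The vertices of these rhombi are the
\emph{standard initial conditions} of order $n$.

\begin{defn}
A \emph{grove} of order $n$ is a graph on the vertices of $S_n$, formed
by choosing one diagonal in each rhombus of $S_n$, such that
\begin{enumerate}
\item every rhombus of level at least $n$ uses its short diagonal;
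\item every component differs from some strand in only finitely many
vertices.
\end{enumerate}
\end{defn}

This is the definition of \cite[Section 3]{CS}, with cutoff
$n-1$.\footnote{There (2) is phrased using the lowest vertices of level
at least $n$ on each strand. By (1), these are joined to all the higher
vertices of the strand, so the two phrasings agree. By
\cite[Theorem 1]{CS}, groves correspond to the terms produced by the
cube recurrence, which is how \cite{PS} introduces them. Our proof does
not use that correspondence.} It is symmetric in the three coordinates.
A \emph{random} grove is one chosen uniformly among those of its order.

\begin{lem}\label{lem:wall}
In a grove of order $n$, every wall rhombus of $S_n$ uses its short
diagonal.
\end{lem}

\begin{proof}
Only level $n-1$ is in question. There the long diagonal of a wall
rhombus joins two vertices of level $n$ on different strands. By (1),
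each of them is connected to infinitely many vertices of its own strand.
Joining them would contradict (2).
\end{proof}

In particular there is just one grove of order $1$, namely the union of
the strands, and it has no long edges.

\subsection{Simplified groves}

The points of level $n$ form a triangular grid with corners
$ne_1,ne_2,ne_3$. Each $v$ of level $n-1$ labels a small triangle of the
grid, with vertices $v+e_1,v+e_2,v+e_3$. Its sides are the long
diagonals of the three rhombi $R_t(v)$, and its side of type $t$ is
parallel to the side of the grid opposite $ne_t$. A grove of order $n$
is determined by the sets
\[
 L(v)=\{\,t:\text{the grove uses the long diagonal of }R_t(v)\,\},
 \qquad |v|=n-1 .
\]
The long edges make up the \emph{simplified grove} of \cite{PS}, where
those of type $3$ are called \emph{horizontal}. We want to show that
$L(v)=\{t\}$ with high probability in the region between the inscribed
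circle and the corner $ne_t$.

\subsection{Grove shuffling}\label{sec:shuf}

For each $v$ of level $n-1$, consider the unit cube with opposite
corners $v$ and $v+\one$. It has three \emph{lower faces} $R_t(v)$ and
three \emph{upper faces} $R_t(v+e_t)$. We obtain $S_{n+1}$ from $S_n$ by
replacing the lower faces of all these cubes with the upper faces. The
rhombi shared by $S_n$ and $S_{n+1}$ are the wall rhombi of level at
least $n$. By Lemma \ref{lem:wall}, groves of both orders use their
short diagonals. So a grove of order $n+1$ is determined by the sets
\[
 L'(v)=\{\,t:\text{the grove uses the long diagonal of }R_t(v+e_t)\,\},
 \qquad |v|=n-1 .
\]

The corner $v$ lies in no rhombi of $S_n\cup S_{n+1}$ except the three
lower faces of its cube, and $v+\one$ lies in none except the three
upper faces. A grove has no isolated vertices, so neither $L(v)$ nor
$L'(v)$ can have three elements. The other six corners,
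\[
 u_t=v+e_t \quad\text{and}\quad w_t=v+\one-e_t \qquad(t=1,2,3),
\]
are shared by $S_n$ and $S_{n+1}$. The lower face of type $t$ has long
diagonal $\{u_s,u_{s'}\}$ and short diagonal $\{v,w_t\}$. The upper face
of type $t$ has long diagonal $\{w_s,w_{s'}\}$ and short diagonal
$\{u_t,v+\one\}$. Hence the diagonals chosen on either side of the cube
connect the six corners in one of the same five ways, which we call the
\emph{states} $+,1,2,3,-$:
\[
\begin{array}{c|c|c|c}
 \text{state} & \text{connections} & L(v) & L'(v)\\ \hline
 + & w_1\sim w_2\sim w_3 & \emptyset & \text{any of the three pairs}\\
 t & u_s\sim u_{s'},\ \ w_s\sim w_{s'} & \{t\} & \{t\}\\
 - & u_1\sim u_2\sim u_3 & \text{any of the three pairs} & \emptyset
\end{array}
\]
Grove shuffling replaces each $L(v)$ by an $L'(v)$ from the same row,
chosen at random when there is a choice. Call the list of the states of
all the cubes the \emph{pattern}.

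\begin{thm}\label{thm:shuf}
Random groves of orders $n$ and $n+1$ have the same distribution of
patterns. Given the pattern, the three pairs are equally likely wherever
the table offers a choice.
\end{thm}

\begin{proof}
Choose diagonals according to the table, either on all lower faces or on
all upper faces, and add the short diagonals of the shared rhombi. The
pattern alone determines which shared vertices are connected. Each of
the finitely many other vertices is adjacent to a shared one. So whether
condition (2) holds depends only on the pattern, and not on the side or
on the pairs chosen.

Thus the groves of the two orders have the same set of patterns. Such a
pattern, with $N_+$ cubes in state $+$ and $N_-$ in state $-$, belongs
to $3^{N_-}$ groves of order $n$ and to $3^{N_+}$ groves of order $n+1$,
one for each choice of pairs. It remains to see that
\[
 N_+-N_-=\sum_{|v|=n-1}\bigl(1-|L(v)|\bigr)
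\]
is the same for all these patterns, in other words that all groves of
order $n$ have the same number of long edges. This is true for $n=1$,
and it passes from $n$ to $n+1$ because $|L(v)|+|L'(v)|=2$ in every row
of the table.
\end{proof}

\section{The arctic circle theorem}

\subsection{Edge probabilities}

For $v\in\N^3$, let $p_t(v)$ be the probability that $t\in L(v)$ in a
random grove of order $|v|+1$. Following \cite{PS}, define the
\emph{creation rate} $E=1-p_1-p_2-p_3$.

\begin{thm}\label{thm:rec}
If $v_t=0$ then $p_t(v)=0$. For all $v$ and $t$,
\[
 p_t(v+e_t)=p_t(v)+\tfrac23E(v).
\]
\end{thm}

\begin{proof}
The first statement is Lemma \ref{lem:wall}. For the second, let
$\pi_+,\pi_1,\pi_2,\pi_3,\pi_-$ be the probabilities of the five states
of the cube at $v$. By Theorem \ref{thm:shuf},
\begin{equation}\label{eq:states}
 p_t(v)=\pi_t+\tfrac23\pi_-,\qquad p_t(v+e_t)=\pi_t+\tfrac23\pi_+ .
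\end{equation}
Summing the first equation over $t$ gives $E(v)=\pi_+-\pi_-$.
\end{proof}

\subsection{A generating function}\label{sec:gf}

Let $m=1-p_1$ be the probability that the edge of type $1$ is missing.
We use the convention $0^0=1$.

\begin{lem}\label{lem:gf}
Let $b,c\ge0$, and put $y=3b/(2+3b)$ and $z=3c/(2+3c)$. For every
$i\ge0$,
\[
 \sum_{j,k\ge0}m(i,j,k)\,y^jz^k
 =\Bigl(1+\frac{3b}2\Bigr)\Bigl(1+\frac{3c}2\Bigr)
  \Bigl(1-\frac{2}{3(1+b+c)}\Bigr)^{i}.
\]
\end{lem}

\begin{proof}
For a bounded function $f$ on $\N^3$, write
$\widehat f(i)=\sum_{j,k}f(i,j,k)y^jz^k$. This converges absolutely
because $0\le y,z<1$. Theorem \ref{thm:rec} with $t=2$ gives
$\widehat p_2=y\,(\widehat p_2+\frac23\widehat E)$, that is,
$\widehat p_2=b\widehat E$. Likewise $\widehat p_3=c\widehat E$. Since
$m=E+p_2+p_3$, we get $\widehat m=(1+b+c)\widehat E$. Now Theorem
\ref{thm:rec} with $t=1$ gives
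\[
 \widehat m(i+1)=\widehat m(i)-\tfrac23\widehat E(i)
 =\Bigl(1-\frac{2}{3(1+b+c)}\Bigr)\widehat m(i).
\]
Finally $m(0,j,k)=1$, so
$\widehat m(0)=(1-y)^{-1}(1-z)^{-1}=(1+\frac32b)(1+\frac32c)$.
\end{proof}

\subsection{Asymptotic analysis}\label{sec:asym}

We state the theorem in the coordinates of \cite{PS}. Let $T$ be the
triangle of points in $\mathbb{R}^3$ whose coordinates are nonpositive
and have sum $-1$. For nonpositive integers $i,j,k$ with sum $-n$, let
$p(i,j,k)$ be the probability that a random grove of order $n$ contains
the horizontal edge from $(i-1,j,k+1)$ to $(i,j-1,k+1)$. In our notation
this is $p_3(-i,-j,-k-1)$ if $k<0$. If $k=0$ there is no such edge, and
$p(i,j,k)=0$.

\begin{thm}[Weak Arctic Circle \cite{PS}]\label{thm:main}
Suppose that $(x_0,y_0,z_0)\in T$ lies outside the inscribed circle and
that $z_0>-1/2$. If $(i_n,j_n,k_n)$ are triples of nonpositive integers
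with sum $-n$ and $(i_n,j_n,k_n)/n\to(x_0,y_0,z_0)$, then
$p(i_n,j_n,k_n)\to0$, exponentially fast in $n$.
\end{thm}

It follows from an estimate that holds for groves of every order.

\begin{lem}\label{lem:bound}
Let $v=(i,j,k)\in\N^3$ satisfy $\delta=\sqrt i-\sqrt j-\sqrt k>0$. In a
random grove of order $|v|+1$,
\[
 \Pr\bigl(L(v)\ne\{1\}\bigr)\le 3m(v)\le
 \frac{3i}{\delta^2}\,e^{-2\delta^2/3}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $(\xi,\eta,\zeta)=-(x_0,y_0,z_0)$. The inscribed circle is given by
$\xi^2+\eta^2+\zeta^2=\frac12$. Since $\xi+\eta+\zeta=1$, Heron's
identity reads
\begin{multline*}
 1-2(\xi^2+\eta^2+\zeta^2)
 =(\sqrt\xi+\sqrt\eta+\sqrt\zeta)(-\sqrt\xi+\sqrt\eta+\sqrt\zeta)\\
 \times(\sqrt\xi-\sqrt\eta+\sqrt\zeta)(\sqrt\xi+\sqrt\eta-\sqrt\zeta).
\end{multline*}
Outside the circle the left side is negative, so one of the three square
roots exceeds the sum of the other two. It is not $\sqrt\zeta$, because
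$\zeta<\frac12<\xi+\eta$. Exchanging the first two coordinates if
necessary, we may assume that $d=\sqrt\xi-\sqrt\eta-\sqrt\zeta>0$.

Terms with $k_n=0$ vanish. For the others, apply Lemma \ref{lem:bound}
at $v=(-i_n,-j_n,-k_n-1)$, where $\delta=(d+o(1))\sqrt n$. This gives
\[
 p(i_n,j_n,k_n)=p_3(v)\le\Pr\bigl(L(v)\ne\{1\}\bigr)
 \le e^{-\frac23d^2n+o(n)}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bound}]
By \eqref{eq:states},
$m(v)=\pi_++\pi_2+\pi_3+\frac13\pi_-\ge\frac13(1-\pi_1)$, which is the
first inequality. For the second, use Lemma \ref{lem:gf} with
\[
 b=\frac{\sqrt j}{\delta},\qquad c=\frac{\sqrt k}{\delta},
 \qquad\text{so that}\qquad 1+b+c=\frac{\sqrt i}{\delta}.
\]
Every term of the series is nonnegative, so
\[
 m(v)\le\Bigl(1+\frac{3b}2\Bigr)\Bigl(1+\frac{3c}2\Bigr)
 \Bigl(1-\frac{2\delta}{3\sqrt i}\Bigr)^{i}\,y^{-j}z^{-k}.
\]
The product of the first two factors is at most
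$(1+\frac34(b+c))^2\le i/\delta^2$. If $j>0$ then
$1/y=1+2\delta/(3\sqrt j)$, and if $j=0$ then $y^{-j}=1$; similarly for
$z$. By $1+u\le e^u$, the product of the last three factors is therefore
at most
\[
 \exp\Bigl(\tfrac23\delta\,\bigl(-\sqrt i+\sqrt j+\sqrt k\bigr)\Bigr)
 =e^{-2\delta^2/3}. \qedhere
\]
\end{proof}

The bound is strong enough to treat all three corners at once.

\begin{cor}
Let $n\ge2$. With probability at least $1-1/n$, a random grove of order
$n$ has $L(v)=\{t\}$ for all $t$ and all $v$ of level $n-1$ with
$\sqrt{v_t}-\sqrt{v_s}-\sqrt{v_{s'}}\ge\sqrt{6\log n}$.
\end{cor}

\begin{proof}
There are $n(n+1)/2$ points $v$, each with at most one such $t$. By
Lemma \ref{lem:bound} and symmetry, each fails with probability at most
$(n-1)/(2n^4\log n)$. The total is at most $1/(4n\log n)<1/n$.
\end{proof}

For large $n$ this covers, after scaling, any fixed compact part of the
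triangle lying outside the circle.

\section{Biased groves}

Petersen and Speyer also consider shuffling with a bias, in which a cube
in state $+$ receives the pair omitting $t$ with probability
$\alpha_t>0$, where $\alpha_1+\alpha_2+\alpha_3=1$. They state that the
circle becomes an ellipse \cite[Theorem 5]{PS}. Our argument proves
freezing outside that ellipse. Put $\kappa_t=1-\alpha_t$.

\begin{thm}
Let $v=(i,j,k)\in\N^3$ satisfy
$\delta=\sqrt{\kappa_1i}-\sqrt{\kappa_2j}-\sqrt{\kappa_3k}>0$. In a
biased grove of order $|v|+1$,
\[
 \Pr\bigl(L(v)\ne\{1\}\bigr)\le
 \frac{\kappa_1\,i}{\alpha_1\kappa_2\kappa_3\,\delta^2}\,e^{-\delta^2}.
\]
\end{thm}

\begin{proof}
Give each long edge of type $t$ the weight $1/\alpha_t$, and each grove
the product of the weights of its long edges. The three pairs have total
weight $K=1/(\alpha_1\alpha_2\alpha_3)$, of which the pair omitting $t$
has the share $\alpha_t$. The weights of a pattern at orders $n+1$ and
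$n$ are in the constant ratio $K^{N_+-N_-}$. So, as in Theorem
\ref{thm:shuf}, the pattern has the same distribution at both orders,
and given the pattern the pairs are independent with probabilities
$\alpha_t$. By induction, biased shuffling produces exactly these
weighted measures.

Now \eqref{eq:states} and Theorem \ref{thm:rec} hold with $\kappa_t$ in
place of $\frac23$, because $\kappa_1+\kappa_2+\kappa_3=2$. In
particular $m(v)\ge\alpha_1(1-\pi_1)$. With $y=b/(b+\kappa_2)$ and
$z=c/(c+\kappa_3)$, the proof of Lemma \ref{lem:gf} gives
\[
 \widehat m(i)=\Bigl(1+\frac b{\kappa_2}\Bigr)
 \Bigl(1+\frac c{\kappa_3}\Bigr)
 \Bigl(1-\frac{\kappa_1}{1+b+c}\Bigr)^i .
\]
Take $b=\sqrt{\kappa_2j}/\delta$ and $c=\sqrt{\kappa_3k}/\delta$, and
use $m(v)\le\widehat m(i)y^{-j}z^{-k}$ as before. The first two factors
contribute at most
$(1+b+c)^2/(\kappa_2\kappa_3)=\kappa_1i/(\kappa_2\kappa_3\delta^2)$, and
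the last three at most $e^{-\delta^2}$.
\end{proof}

By Heron's identity, the three regions obtained by permuting the
coordinates together make up the set
$r_1^2+r_2^2+r_3^2>2(r_1r_2+r_1r_3+r_2r_3)$, where $r_t=\kappa_tv_t$.
This is the exterior of the ellipse of \cite{PS}.

\end{document}
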